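\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\findemo{\hfill \rule{6pt}{6pt}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\St{\mathrm{St}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Coverings of spheres and renorming:\\ a proof by an explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X\neq\{0\}$ be a real Banach space with dual $X^*$. The symbols $B_X$ and
$S_X$ stand for the closed unit ball and the unit sphere of whichever norm is
under discussion. We fix a \emph{norming} subspace $F\subseteq X^*$, meaning that
$x\mapsto\sup\{|f(x)|:f\in F\cap B_{X^*}\}$ is an equivalent norm. The topology
$\sigma(X,F)$ of pointwise convergence on $F$ is Hausdorff and locally convex,
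and $F$ is its dual. A \emph{$\sigma(X,F)$-open slice} of $S_X$ is a set
$\{x\in S_X:f(x)>\alpha\}$ with $f\in F$ and $\alpha\in\R$. We abbreviate
``lower semicontinuous'' to lsc.

\medskip

Continuing their study of metrizable spheres \cite{FOR1}, Ferrari, Orihuela and
Raja \cite{FOR2} characterized $\sigma(X,F)$-LUR renormability by a covering
property of the sphere. The difficulty lies in building the norm. They obtain it
from the slice localisation theorem of Orihuela and Troyanski
\cite[Theorem 3]{OT}, which was first proved with Deville's master lemma. They
reprove a version of it by passing to $F^*\oplus\R$ and forming three successive
series of norms.

The simplest earlier argument of this kind that we know is Smith's
\cite[Lemma 2.1]{Smith}, which concerns rotund norms and shortens
\cite[Proposition 2.2]{OST}. To a family of half-spaces $\{f>\alpha\}$ he
attaches the convex function $\varphi=\sup(f-\alpha)^+$. If $\varphi$ is a
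positive constant on a segment, then a half-space that nearly attains the
supremum at the midpoint contains both ends. Since $\varphi$ is not homogeneous,
it must then be converted into countably many norms, the Minkowski functionals
of symmetrized level sets, and convexity information must be carried back from
those norms to $\varphi$.

We keep Smith's midpoint estimate and do away with the conversion. On the sphere,
\[
f(x)>\alpha\quad\Longleftrightarrow\quad f(x)+(1-\alpha)\|x\|>\|x\|,
\]
and $f+(1-\alpha)\|\cdot\|$ is already sublinear when $\alpha\le1$. So one
sublinear function for each covering is enough, and the new norm is a single
explicit series.

\medskip

The statements require some definitions. For $p:X\to[0,\infty)$ put
\[
Q_p(x,y)=2p(x)^2+2p(y)^2-p(x+y)^2 .
\]
A norm $p$ is \emph{rotund} if $Q_p(x,y)=0$ forces $x=y$. It is
\emph{$\tau$-LUR}, for a topology $\tau$, if $Q_p(x,x_n)\to0$ forces $x_n\to x$
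in $\tau$, and \emph{LUR} if this holds for the norm topology.

A \emph{symmetric} on a topological space $T$ is a map
$\rho:T\times T\to[0,\infty)$ with $\rho(x,y)=\rho(y,x)$ that vanishes exactly
on the diagonal. It \emph{symmetrizes} $T$ if the open sets are precisely those
that contain a ball $B_\rho(x,\varepsilon)=\{y:\rho(x,y)<\varepsilon\}$ about
each of their points $x$. The \emph{star} $\St(\mathcal F,x)$ is the union of
the members of $\mathcal F$ that contain $x$. A sequence $(\mathcal F_k)$ of
open coverings is a \emph{development} if the stars $\St(\mathcal F_k,x)$ form a
neighbourhood base at each $x$. A \emph{Moore space} is a regular space with a
development.

\medskip

Here is the main theorem of \cite{FOR2}.

\begin{theo}[{\cite[Theorem 1.1]{FOR2}}]\label{main}
For a Banach space $X$ and a norming subspace $F\subseteq X^*$, these conditions
are equivalent:
\begin{itemize}
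\item[(i)] some equivalent $\sigma(X,F)$-lsc norm is $\sigma(X,F)$-LUR;
\item[(ii)] for some equivalent $\sigma(X,F)$-lsc norm, $(S_X,\sigma(X,F))$ is
symmetrized by a symmetric $\rho$ such that each point lies in
$\sigma(X,F)$-open slices of arbitrarily small $\rho$-diameter;
\item[(iii)] for some equivalent $\sigma(X,F)$-lsc norm, $(S_X,\sigma(X,F))$ has
a development consisting of $\sigma(X,F)$-open slices.
\end{itemize}
\end{theo}

The same formula gives the rotund counterpart. Open coverings $(\mathcal F_k)$
form a \emph{$\mathcal G_\delta$-diagonal sequence} if
$\bigcap_k\St(\mathcal F_k,x)=\{x\}$ for all $x$. Such a sequence exists exactly
when the diagonal is a $\mathcal G_\delta$ set \cite[Theorem 2.2]{Gru}.

\begin{theo}[{\cite[Theorem 1.3]{FOR2}}]\label{rotund}
For $X$ and $F$ as above, these conditions are equivalent:
\begin{itemize}
\item[(i)] some equivalent $\sigma(X,F)$-lsc norm is rotund;
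\item[(ii)] for some equivalent $\sigma(X,F)$-lsc norm, $S_X$ carries a
symmetric $\rho$ such that each point lies in $\sigma(X,F)$-open slices of
arbitrarily small $\rho$-diameter;
\item[(iii)] for some equivalent $\sigma(X,F)$-lsc norm, $(S_X,\sigma(X,F))$ has
a $\mathcal G_\delta$-diagonal sequence consisting of $\sigma(X,F)$-open slices.
\end{itemize}
\end{theo}

Now let $X$ be the dual of a Banach space $F$. Then $\sigma(X,F)=w^*$, and an
equivalent norm is dual exactly when it is $w^*$-lsc. In this setting arbitrary
open sets can replace slices.

\begin{theo}[{\cite[Theorem 1.4]{FOR2}}]\label{dualmoore}
For a dual Banach space $X$, these conditions are equivalent:
\begin{itemize}
\item[(i)] some equivalent dual norm is $w^*$-LUR;
\item[(ii)] for some equivalent dual norm, $(S_X,w^*)$ is symmetrized by a
symmetric $\rho$ such that each point has neighbourhoods of arbitrarily small
$\rho$-diameter;
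\item[(iii)] for some equivalent dual norm, $(S_X,w^*)$ is a Moore space.
\end{itemize}
\end{theo}

The last statement involves a weakening of the $\mathcal G_\delta$-diagonal
property.

\begin{defi}[\cite{OST}]
A topological space has $(*)$ if there are families $\mathcal U_k$, $k\in\N$, of
open sets such that, for any two distinct points, some $\mathcal U_k$ has a
member containing one of them and no member containing both.
\end{defi}

\begin{theo}\label{dualrotund}
For a dual Banach space $X$, these conditions are equivalent:
\begin{itemize}
\item[(i)] some equivalent dual norm is rotund;
\item[(ii)] for some equivalent dual norm, $(S_X,w^*)$ carries a symmetric
$\rho$ such that each point has neighbourhoods of arbitrarily small
$\rho$-diameter;
\item[(iii)] for some equivalent dual norm, $(S_X,w^*)$ has a
$\mathcal G_\delta$-diagonal;
\item[(iv)] for some equivalent dual norm, $(S_X,w^*)$ has $(*)$.
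\end{itemize}
\end{theo}

This is proved in \cite[Theorem 1.6]{FOR2} with the families in (iv) required to
be coverings. Smith \cite[Theorem 1.4]{Smith} removed that requirement when the
predual is an Asplund space, and asked whether the Asplund hypothesis is needed.
Theorem \ref{dualrotund} shows that it is not; we know of no earlier answer. The
two dual theorems in \cite{FOR2} also list conditions quoted from \cite{FOR1}
and \cite{OST}, which we do not revisit.

\medskip

Section 2 contains the whole proof of Theorems \ref{main} and \ref{rotund}. The
only outside result it uses is the Hahn--Banach theorem. Section 3, which is not
needed for those two theorems, applies the same lemma to dual spaces.

\section{Localisation on the sphere}

The aim is to place two points in one slice of a given covering. We do so only
for slices of the sphere, which is all that Theorems \ref{main} and \ref{rotund}
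require.

We first recall the usual convexity argument (compare \cite[Fact II.2.3]{DGZ}).
If $p\ge0$ is sublinear, that is, subadditive and positively homogeneous, then
$Q_p(x,y)\ge(p(x)-p(y))^2\ge0$. Hence
\begin{equation}\label{lim}
Q_p(x,x_n)\to0\quad\Longrightarrow\quad
p(x_n)\to p(x)\ \text{ and }\ p(x+x_n)\to2p(x).
\end{equation}
Let $p_0=\|\cdot\|,p_1,p_2,\dots$ be non-negative $\sigma(X,F)$-lsc sublinear
functions, and let $c_k>0$ satisfy $\sum_kc_k\sup_{B_X}p_k^2<\infty$. Then
\begin{equation}\label{norm}
\tn{x}^2=\sum_{k\ge0}c_k\bigl(p_k(x)^2+p_k(-x)^2\bigr)
\end{equation}
defines an equivalent $\sigma(X,F)$-lsc norm. Indeed, $\tn{\cdot}$ is even, it
is sublinear by the triangle inequality in $\ell_2$, it lies between two
positive multiples of $\|\cdot\|$, and its square is a sum of non-negative lsc
functions. Expanding $Q_{\tn{\cdot}}$ into its non-negative terms gives
\begin{equation}\label{dom}
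Q_{\tn{\cdot}}\ge c_kQ_{p_k}\qquad(k\ge0).
\end{equation}

\begin{theo}\label{loc}
Let $\|\cdot\|$ be $\sigma(X,F)$-lsc and let $(\mathcal F_k)_{k\ge1}$ be
coverings of $S_X$ by $\sigma(X,F)$-open slices. There is an equivalent
$\sigma(X,F)$-lsc norm $\tn{\cdot}$ with the following property. If $x\ne0$ and
$Q_{\tn{\cdot}}(x,x_n)\to0$, then $\|x_n\|\to\|x\|$ and, for each $k$,
\[
x_n/\|x_n\|\in\St(\mathcal F_k,\,x/\|x\|)\quad\text{for all large }n .
\]
\end{theo}

The lemma below is a homogeneous form, for sequences, of the estimate in
\cite[Lemma 2.1]{Smith}.

\begin{lema}\label{key}
Let $p,q:X\to[0,\infty)$ be sublinear, where $p$ is the supremum of a family
$\mathcal G$ of sublinear functions. Suppose that $p(x)>q(x)$, $Q_p(x,x_n)\to0$
and $Q_q(x,x_n)\to0$. Then for every large $n$ there is $g\in\mathcal G$ with
$g(x)>q(x)$ and $g(x_n)>q(x_n)$.
\end{lema}

\noindent{\bf Proof.}
By \eqref{lim}, $p(x+x_n)$ tends to $2p(x)$, while $q(x)+p(x_n)$ and
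$p(x)+q(x_n)$ both tend to the smaller number $p(x)+q(x)$. So for every large
$n$ some $g\in\mathcal G$ satisfies
\[
g(x+x_n)>q(x)+p(x_n)\quad\text{and}\quad g(x+x_n)>p(x)+q(x_n).
\]
Compare these with $g(x+x_n)\le g(x)+p(x_n)$ and $g(x+x_n)\le p(x)+g(x_n)$.
\findemo

\medskip

\noindent{\bf Proof of Theorem \ref{loc}.}
Write each $S\in\mathcal F_k$ as $\{x\in S_X:f_S(x)>\alpha_S\}$ with $f_S\in F$,
scaled so that $\|f_S\|+|\alpha_S|\le1$. Put
\[
g_S(x)=f_S(x)+(1-\alpha_S)\|x\|,\qquad p_k=\sup_{S\in\mathcal F_k}g_S .
\]
These functions are sublinear and $\sigma(X,F)$-lsc, and they lie between $0$
and $2\|\cdot\|$. For $y\ne0$,
\begin{equation}\label{cone}
g_S(y)>\|y\|\quad\Longleftrightarrow\quad y/\|y\|\in S .
\end{equation}
Define $\tn{\cdot}$ by \eqref{norm} with $c_k=2^{-k}$.

Let $x\neq0$ and $Q_{\tn{\cdot}}(x,x_n)\to0$. By \eqref{dom},
$Q_{p_k}(x,x_n)\to0$ for all $k\ge0$, and in particular $\|x_n\|\to\|x\|$. Fix
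$k\ge1$. As $\mathcal F_k$ covers $S_X$, \eqref{cone} gives $p_k(x)>\|x\|$.
Apply Lemma \ref{key} with $p=p_k$ and $q=\|\cdot\|$. By \eqref{cone} again, for
every large $n$ some $S\in\mathcal F_k$ contains both $x/\|x\|$ and
$x_n/\|x_n\|$. \findemo

\medskip

\noindent{\bf Proof of Theorems \ref{main} and \ref{rotund}.}
We treat the two theorems together. The first two implications are argued as in
\cite{FOR2}.

$(i)\Rightarrow(ii)$. A $\sigma(X,F)$-LUR norm is rotund, as constant sequences
show. So in both theorems $\rho(x,y)=1-\frac12\|x+y\|$ is a symmetric on $S_X$.
Let $x\in S_X$ and $0<\varepsilon<1$. Separating $x/(1-\varepsilon)$ from the
$\sigma(X,F)$-closed ball $B_X$ gives $f\in F$ with $\|f\|=1$ and
$f(x)>1-\varepsilon$. Any $y,z$ in the slice $S_X\cap\{f>1-\varepsilon\}$
satisfy $\rho(y,z)\le1-\frac12f(y+z)<\varepsilon$. This gives the small slices,
and shows that $B_\rho(x,\varepsilon)$ is a neighbourhood of $x$. If the norm is
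$\sigma(X,F)$-LUR, then $\rho(x,x_n)\to0$ implies $x_n\to x$ in $\sigma(X,F)$,
so every neighbourhood of $x$ also contains a $\rho$-ball about $x$. Thus $\rho$
symmetrizes the sphere.

$(ii)\Rightarrow(iii)$. The $\sigma(X,F)$-open slices of $\rho$-diameter less
than $1/k$ form a covering $\mathcal F_k$ with
$\St(\mathcal F_k,x)\subseteq B_\rho(x,1/k)$. Hence $(\mathcal F_k)$ is a
$\mathcal G_\delta$-diagonal sequence, and it is a development if $\rho$
symmetrizes the sphere.

$(iii)\Rightarrow(i)$. Take the norm of Theorem \ref{loc} and let
$Q_{\tn{\cdot}}(x,x_n)\to0$. If $x=0$, this says $\tn{x_n}\to0$, so assume
$x\ne0$. For a development, Theorem \ref{loc} gives $\|x_n\|\to\|x\|$ and
$x_n/\|x_n\|\to x/\|x\|$ in $\sigma(X,F)$. Hence $x_n\to x$ in $\sigma(X,F)$.
For a $\mathcal G_\delta$-diagonal sequence, take $x_n=y$ constant. Then
$\|y\|=\|x\|$ and $y/\|y\|$ lies in every star of $x/\|x\|$, so $y=x$. \findemo

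\begin{rema}
If the slices in $\mathcal F_k$ have norm-diameter less than $1/k$, the same
norm is LUR. For $F=X^*$ this recovers Troyanski's theorem \cite{Tro} that a
space whose unit sphere consists of denting points has an equivalent LUR norm.
\end{rema}

\section{The dual case}

Here $X=F^*$ carries a dual norm, and all topological terms refer to $w^*$. Open
sets are traded for slices by Choquet's lemma \cite[Proposition 25.13]{Cho}: an
extreme point of a compact convex set has a base of relative neighbourhoods made
of open slices of that set. Combining this lemma with compactness is an idea of
Raja \cite{Raja}, adapted in \cite{FOR2}. Our plan for property $(*)$ follows
\cite[Section 3]{Smith}, but Proposition \ref{ext} replaces the Krein--Milman
property used there.

Let $(\mathcal U_k)$ be families of open subsets of $S_X$. Call
$A\subseteq X\setminus\{0\}$ \emph{$k$-small} if $\{z/\|z\|:z\in A\}$ lies in a
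single member of $\mathcal U_k$. For sublinear $q\ge0$ and $k,m\in\N$ put
\[
T_{k,m}q=\sup\bigl(\{q\}\cup\{f\in F:\|f\|\le m,\ \{f>q\}\text{ is $k$-small}\}\bigr).
\]
Let $\mathcal P$ be the least family that contains $\|\cdot\|$ and is stable
under the operations $T_{k,m}$, finite maxima and multiplication by positive
rationals. It is countable, and its members are non-negative, sublinear, lsc and
bounded on $B_X$. Enumerating $\mathcal P$ in \eqref{norm}, we obtain an
equivalent dual norm $\tn{\cdot}$. By \eqref{dom} and Lemma \ref{key} with
$p=T_{k,m}q$, for every $q\in\mathcal P$ we have:
\begin{equation}\label{small}
\begin{gathered}
\text{if }T_{k,m}q(x)>q(x)\text{ and }Q_r(x,x_n)\to0\text{ for all }r\in\mathcal P,\\
\text{then }\{x,x_n\}\text{ is $k$-small for all large }n.
\end{gathered}
\end{equation}
Call a pair $(x,y)$ \emph{flat} if $q(x)=q(y)=\frac12q(x+y)$, or equivalently
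$Q_q(x,y)=0$, for all $q\in\mathcal P$. For $x\in S_X$ put
\[
K_x=\{z\in X:q(z)\le q(x)\text{ for all }q\in\mathcal P\}.
\]
This is a compact convex subset of $B_X$ that contains $0$ and $x$.

\begin{prop}\label{ext}
Let $x\in S_X$ and let $(x,y)$ be flat. There is a flat pair $(d,e)$ of extreme
points of $K_x$ with $q(d)=q(e)=q(x)$ for all $q\in\mathcal P$. If $x\ne y$, we
can take $d\ne e$.
\end{prop}

\noindent{\bf Proof.}
By the Hahn--Banach theorem, each $q\in\mathcal P$ is the supremum of the
functionals $f\in F$ with $f\le q$. As $q(x+y)=2q(x)$, we can choose
$f_{q,n}\in F$ with $f_{q,n}\le q$ and
$\sum_{q,n}\bigl(2q(x)-f_{q,n}(x+y)\bigr)<\infty$. Define
\[
h(z)=\sum_{q\in\mathcal P,\ n\in\N}\bigl(q(x)-f_{q,n}(z)\bigr),\qquad z\in K_x .
\]
The terms are non-negative, continuous and affine. So $h:K_x\to[0,\infty]$ is
lsc and affine, and it is finite at $x$ and at $y$. Let $E$ be the set of
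extreme points of $K_x$ at which $h$ is finite. For $d,e\in E$ and
$q\in\mathcal P$, both $f_{q,n}(d)$ and $f_{q,n}(e)$ tend to $q(x)$, whence
\[
2q(x)\le q(d+e)\le q(d)+q(e)\le2q(x).
\]
Thus any two points of $E$ form a flat pair with the required values.

We now argue as in Bauer's minimum principle. For $u\in F$, the minimum of $h+u$
is finite and is attained on a non-empty compact face of $K_x$. By the
Krein--Milman theorem it is attained at a point of $E$. In particular
$E\ne\emptyset$. If $E=\{d\}$, then $u(d-x)\le h(x)-h(d)$ for all $u\in F$,
which forces $d=x$. Likewise $d=y$. So $E$ has at least two points when
$x\ne y$. \findemo

\begin{lema}\label{choquet}
Let $x\in S_X$ and let $d$ be an extreme point of $K_x$ that lies in a member of
$\mathcal U_k$. Then $T_{k,m}q(d)>q(d)$ for some $q\in\mathcal P$ and $m\in\N$.
\end{lema}

\noindent{\bf Proof.}
If a net in $B_X$ converges to $d\in S_X$, its norms tend to $1$ by lower
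semicontinuity, so the normalized net also converges to $d$. Hence $d$ has an
open neighbourhood $W$ in $X$ such that $0\notin W$ and $W\cap B_X$ is
$k$-small. Choquet's lemma gives $f\in F$ and $\alpha<f(d)$ with
$K_x\cap\{f\ge\alpha\}\subseteq W$. Since $0\in K_x\setminus W$, we have
$\alpha>0$, and we may assume $\alpha=1$.

Consider the compact sets $\{q\le1\}$, where $q\in\mathcal P$,
$q\ge\|\cdot\|$ and $q(x)\le1$. They are directed downwards and contain $K_x$.
Their intersection is $K_x$: if $r\in\mathcal P$ and $r(z)>r(x)$, then $z$ is
excluded by $q=\max\{\|\cdot\|,r/t\}$ for any rational $t$ with $r(x)<t<r(z)$.
By compactness, one such $q$ satisfies $\{q\le1\}\cap\{f\ge1\}\subseteq W$. If
$f(z)>q(z)$, then $z\neq0$ and $z/q(z)\in W\cap B_X$. Therefore $\{f>q\}$ is
$k$-small, and for $m\ge\|f\|$ we get $T_{k,m}q(d)\ge f(d)>1\ge q(d)$. \findemo

\medskip

\noindent{\bf Proof of Theorem \ref{dualmoore}.}
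The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are proved as in Theorem
\ref{main}, with open sets in place of slices; the sphere is always regular.
Assume $(iii)$ and build $\tn{\cdot}$ from a development $(\mathcal U_k)$. Let
$Q_{\tn{\cdot}}(x,x_n)\to0$. The case $x=0$ is trivial, so we may assume
$\|x\|=1$. Proposition \ref{ext} with $y=x$ gives an extreme point $d$ of $K_x$
with $q(d)=q(x)$ for all $q\in\mathcal P$. In particular $d\in S_X$, so Lemma
\ref{choquet} applies for every $k$. Its inequality holds at $x$ as well,
because $q$ and $T_{k,m}q$ belong to $\mathcal P$. By \eqref{dom} and
\eqref{small}, $x_n/\|x_n\|\in\St(\mathcal U_k,x)$ for all large $n$. As
$\|x_n\|\to1$, we conclude that $x_n\to x$. \findemo

\medskip

\noindent{\bf Proof of Theorem \ref{dualrotund}.}
The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are proved as in Theorem
\ref{rotund}, and a $\mathcal G_\delta$-diagonal sequence witnesses $(*)$.
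Assume $(iv)$ and build $\tn{\cdot}$ from families $(\mathcal U_k)$ witnessing
$(*)$. Suppose that $Q_{\tn{\cdot}}(x,y)=0$ with $x\ne y$. Then $(x,y)$ is flat
by \eqref{dom}, and we may assume $\|x\|=1$. Proposition \ref{ext} gives a flat
pair of distinct extreme points $d,e$ of $K_x$, both in $S_X$. Choose $k$ such
that a member of $\mathcal U_k$ contains one of them, say $d$, and no member
contains both. Lemma \ref{choquet} and \eqref{small}, applied to $d$ and the
constant sequence $e$, show that $\{d,e\}$ is $k$-small. This contradiction
proves that $\tn{\cdot}$ is rotund. \findemo

\end{document}
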